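\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{kor}[sat]{Corollary}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}\newcommand{\BS}{\mathbb S}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BT}{\mathbb T}\newcommand{\BE}{\mathbb E}\newcommand{\BP}{\mathbb P}
\newcommand{\CH}{\mathcal H}\newcommand{\CM}{\mathcal M}
\newcommand{\D}{\partial}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\st}{st}

\begin{document}

\title[Distributional limits and mean distortion]{Distributional limits of Riemannian manifolds with controlled mean distortion}
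\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Namazi, Pankka and Souto \cite{NPS} studied distributional limits of manifolds with bounded curvature and growing volume which are $K$-quasi-conformal to a fixed closed manifold of dimension $d\ge3$. They proved that the limit is almost surely $K$-quasi-conformal to $\BR^d$ or $\BR^d\setminus\{0\}$. We reach the same conclusion assuming only that the excess of the distortion over $K$ tends to zero in $L^{1/(d-1)}$-mean. We also show that the limit has one of these two topological types if the distortion is bounded in $L^{d-1}$-mean, and that $L^{d/2-1}$ suffices if the injectivity radius is bounded from below. All three exponents are optimal in every dimension $d\ge 3$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a closed Riemannian manifold $M$ of dimension $d\ge3$. The {\em distortion} of a quasi-conformal homeomorphism $f:N\to M$ is the function
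$$K_f=\Vert df\Vert^d/J_f,\qquad J_f=\vert\det df\vert,$$
and $f$ is {\em $K$-quasi-conformal} if $K_f\le K$ almost everywhere. A point of $N$ chosen uniformly with respect to volume determines a random element of the space $\CH$ of pointed proper metric spaces, which carries the pointed Gromov-Hausdorff topology. Closed manifolds $M_i$ have {\em distributional limit} $\lambda$ if the laws of these random elements converge weakly to $\lambda$.

By a {\em sequence over $M$ with limit $\lambda$} we mean a sequence of Riemannian manifolds $M_i$ with sectional curvature $\vert\kappa_{M_i}\vert\le1$, with $\vol(M_i)\to\infty$ and with distributional limit $\lambda$, together with quasi-conformal homeomorphisms
$$f_i:M_i\to M.$$
No uniformity in $i$ is assumed, so the $f_i$ can be arbitrary diffeomorphisms.

The main theorem of Namazi, Pankka and Souto \cite[Theorem 1.1]{NPS} asserts that if all the $f_i$ are $K$-quasi-conformal, then $\lambda$-almost every limit is $K$-quasi-conformally equivalent to $\BR^d$ or $\BR^d\setminus\{0\}$. They also show that some control on the distortion is needed. Since $\lambda$ is defined by averaging, it is natural to ask how much control is needed on average. We write $\fint$ for the mean with respect to volume and $t_+=\max\{t,0\}$.

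\begin{sat}\label{excess}
Let $(M_i,f_i)$ be a sequence over $M$ with limit $\lambda$, and let $K\ge1$. If
$$\lim_{i\to\infty}\fint_{M_i}(K_{f_i}-K)_+^{\frac1{d-1}}=0,$$
then for $\lambda$-almost every $(X,x)$ the space $X$ is a Riemannian manifold $K$-quasi-conformally equivalent to $\BR^d$ or $\BR^d\setminus\{0\}$.
\end{sat}

The theorem in \cite{NPS} is the case that the integrand vanishes identically.

Suppose now that a moment of the distortion is merely bounded. Then the limit need not be quasi-conformal to any domain in $\BR^d$, even if all moments are bounded (see section \ref{sec:examples}). Its topology is nevertheless determined.

\begin{sat}\label{moment}
Let $(M_i,f_i)$ be a sequence over $M$ with limit $\lambda$. If
$$\sup_i\fint_{M_i}K_{f_i}^{\,d-1}<\infty,$$
then for $\lambda$-almost every $(X,x)$ the space $X$ is a Riemannian manifold homeomorphic to $\BR^d$ or $\BR^d\setminus\{0\}$.
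\end{sat}

Neither theorem assumes anything about the injectivity radius. Collapse is in fact what forces the exponent $d-1$. Once it is excluded, a much smaller exponent is enough.

\begin{sat}\label{thick}
Let $(M_i,f_i)$ be a sequence over $M$ with limit $\lambda$. If
$$\inf_i\inj(M_i)>0\quad\hbox{and}\quad\sup_i\fint_{M_i}K_{f_i}^{\frac d2-1}<\infty,$$
then for $\lambda$-almost every $(X,x)$ the manifold $X$ is homeomorphic to $\BR^d$ or $\BR^d\setminus\{0\}$.
\end{sat}

This exponent vanishes for $d=2$, in agreement with the fact that the corresponding result for surfaces \cite[Theorem 1.4]{NPS} has no hypothesis on the distortion. The proofs use somewhat less than is stated. With $h_i=f_i^{-1}$, the moment conditions in Theorems \ref{moment} and \ref{thick} can be replaced respectively by
$$\int_M\Vert dh_i\Vert^d=O(\vol M_i)\quad\hbox{and}\quad\int_M\Vert\Lambda^2dh_i\Vert^{d/2}=O(\vol M_i).$$

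None of the exponents can be lowered.

\begin{sat}\label{sharp}
Let $d\ge3$ and $M=\BS^d$. Each of Theorems \ref{excess}, \ref{moment} and \ref{thick} becomes false if the exponent in its hypothesis is replaced by any smaller positive number.
\end{sat}

For Theorem \ref{excess} the failure is complete: with a smaller exponent, every sequence of manifolds diffeomorphic to $M$ satisfies the hypothesis for suitable maps $f_i$, even with $K=1$.
\medskip

The subject goes back to the work of Benjamini and Schramm \cite{BS} on planar graphs. In that setting, Gurel-Gurevich and Nachmias \cite{GN} replaced the uniform bound on the valence by a tail bound. In higher dimensions, Benjamini and Curien \cite{BC} and Lee \cite{Lee} obtained potential-theoretic information on limits of graphs which are uniformly packed or quasi-packed in $\BR^d$. Ab\'ert and Biringer \cite{AB} developed the general theory of unimodular random manifolds. We know of no earlier result which identifies the limit under bounds on the mean distortion.

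The proof of Theorem \ref{excess} follows the plan of \cite{NPS}: exclude collapse by Zorich's theorem, rescale $M$ to obtain an embedding of the limit, and bound the complement of the image by the Benjamini-Schramm lemma. The difference is that our maps converge only in measure. For Theorem \ref{moment} we take limits of the inverse maps instead. In the situation of Theorem \ref{thick} we take no limit of maps at all. We push cycles from $M_i$ to $M$, cone them off in a hyperbolic upper half-space, and pull the cones back. The maximal theorem shows that on average the resulting fillings have bounded size. This controls the homotopy groups of the limit and its fundamental group at infinity.
\medskip

Sections \ref{sec:limits} and \ref{sec:bs} contain preliminaries on limits and a version of the Benjamini-Schramm lemma for measures. Theorems \ref{excess}, \ref{moment} and \ref{thick} are proved in sections \ref{sec:excess}, \ref{sec:moment} and \ref{sec:thick}. The examples proving Theorem \ref{sharp} are in section \ref{sec:examples}.

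\section{Limits}\label{sec:limits}
All manifolds are connected. We fix a smooth embedding $M\subset\BR^D$. We also fix $r_0>0$ such that balls of radius $r_0$ in $M$ are $2$-bilipschitz to euclidean balls via the exponential map and have at most half of the volume of $M$. The letters $c,C$ denote positive constants which may change from line to line, and $\CM$ is the uncentered Hardy-Littlewood maximal operator. We use freely that quasi-conformal homeomorphisms and their inverses belong to $W^{1,d}_{\rm loc}$, have almost everywhere invertible differential, and satisfy the change of variables formula \cite{Vaisala}.

\subsection{Gromov-Hausdorff convergence}
Suppose that $\vert\kappa_{N_i}\vert\le1$ and that $(N_i,x_i)\to(X,x)$ in $\CH$. A lower bound for $\vol B(x_i,2)$ gives one for the injectivity radius at $x_i$ \cite{CGT}. In this case $X$ is a smooth manifold with a complete $C^{1,\alpha}$-metric, and each of its bounded domains embeds in $N_i$ for large $i$, with bilipschitz constants tending to $1$ and compatibly with the base points. If the curvatures tend to $0$, then $X$ is flat. See \cite{Petersen} and \cite[Section 2.1]{NPS}. We then speak of convergence {\em without collapse}, and use the embeddings to identify compact subsets of $X$ with subsets of $N_i$. Notice that $X$ is not compact if $\vol(N_i)\to\infty$.

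\subsection{Generic base points}
Let $(M_i)$ have distributional limit $\lambda$, and let $\BP_i$ be the normalized outer volume on $M_i$. A sequence of functions $G_i:M_i\to[0,\infty]$ is {\em tight} if $\lim_{s\to\infty}\limsup_i\BP_i(G_i>s)=0$. The following is a variant of \cite[Lemma 2.1]{NPS}.

\begin{lem}\label{generic}
Let $(G_{i,m})_i$ be tight for $m=1,2,\dots$. Then $\lambda$-almost every $(X,x)$ is the limit of a subsequence $(M_i,x_i)$ with $\limsup_iG_{i,m}(x_i)<\infty$ for every $m$.
\end{lem}
\begin{proof}
Given $\epsilon>0$, choose $s_m,i_m$ with $\BP_i(G_{i,m}>s_m)<2^{-m}\epsilon$ for $i\ge i_m$. Let $U_i\subset M_i$ be the set where $G_{i,m}\le s_m$ for all $m$ with $i_m\le i$. The closure of $\{(M_i,p)\,\vert\,i\ge n,\ p\in U_i\}$ has $\lambda$-measure at least $1-\epsilon$ by weak convergence. The same holds for the decreasing intersection of these closures over $n$, and every point in the intersection has the required form.
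\end{proof}

We say that {\em generic base points} have a property if it can be arranged by Lemma \ref{generic}. Countably many such properties can be arranged at once. For example, if $\vert\kappa_N\vert\le1$ and $g\ge0$, then the theorems of Fubini and Bishop-Gromov give
$$\fint_N\Big(\fint_{B(p,R)}g\Big)\,dp\le C(d,R)\fint_Ng.$$
Therefore, if $g_i\ge0$ are functions on $M_i$ with bounded means, generic base points satisfy $\limsup_i\fint_{B(x_i,R)}g_i<\infty$ for all $R$. If the means tend to $0$, we may first multiply $g_i$ by numbers tending slowly to infinity, and we get $\fint_{B(x_i,R)}g_i\to0$ for all $R$.

\subsection{Recognizing the limit}
An open manifold $X$ is {\em simply connected at infinity} if every compact set $A$ lies in a compact set $A'$ such that all loops in $X\setminus A'$ are null-homotopic in $X\setminus A$. We need the classical characterization of $\BR^d$ and $\BS^{d-1}\times\BR$.

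\begin{named}{Recognition theorem}
Let $X$ be a smooth open manifold of dimension $d\ge3$ which is $(d-2)$-connected and simply connected at infinity. If $X$ has one end, it is homeomorphic to $\BR^d$. If it has two ends, it is homeomorphic to $\BR^d\setminus\{0\}$.
\end{named}

Notice that by duality $X$ is contractible in the first case and homotopy equivalent to $\BS^{d-1}$ in the second. See \cite{Stallings,BLL,Siebenmann} for $d\ge5$, \cite{Freedman} for $d=4$, and \cite{Edwards,HP} together with Perelman's proof of the Poincar\'e conjecture \cite{MT} for $d=3$.

\section{The Benjamini-Schramm lemma for measures}\label{sec:bs}
In this section we adapt \cite[Lemma 2.3]{BS}; see also \cite{BC,Gill}. Given a finite measure $\nu$ on $M$, call a ball $B(y,r)$ with $r\le r_0$ {\em $(\delta,s)$-split} if it contains two sets of $\nu$-measure at least $s$ at distance at least $\delta r$ from each other.

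\begin{lem}\label{bs}
Let $f:N\to M$ be a homeomorphism, where $\vert\kappa_N\vert\le1$. The points $p\in N$ for which there is a $(\delta,s)$-split ball with
$$\vol\big(B(y,r)\cap f(B(p,1))\big)\ge\delta r^d$$
form a set of outer volume at most $C(M,\delta)\,\nu(M)/s$.
\end{lem}
\begin{proof}
Constants here depend on $M$ and $\delta$. There are finitely many dyadic grids in $\BR^D$ such that every set of diameter $r$ lies in a cube of side at most $Cr$ from one of them \cite{LN}. Take such a cube for a split ball $B(y,r)$, and subdivide it a bounded number of times until no subcube meets both of the two sets. Two distinct subcubes have measure at least $cs$. The smallest cube $Q$ containing both is a {\em fork}, meaning that two of its children have measure at least $cs$. Its side is comparable to $r$ and it meets $B(y,r)$.

Each grid has at most $\nu(M)/(cs)$ forks. Indeed, go through any finite set of forks by decreasing size while keeping a list of disjoint cubes. At each fork, remove the listed cube containing it, if there is one, and add two children of measure at least $cs$. The list grows at every step.

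Let $Q^*$ be the intersection with $M$ of a concentric enlargement of $Q$ by a fixed large factor. Then $B(y,r)\subset Q^*$, so the points $p$ in question satisfy $\vol(Q^*\cap f(B(p,1)))\ge c\vol Q^*$. Since unit balls in $N$ have bounded volume,
$$\int_N\vol\big(Q^*\cap f(B(p,1))\big)\,dp\le C\vol Q^*.$$
Each fork thus accounts for a set of points $p$ of volume at most $C$.
\end{proof}

Given $y_i\in M$ and $r_i\to0$, we identify $T_{y_i}M$ isometrically with $\BR^d$ and consider the charts $\chi_i(w)=\exp_{y_i}(r_iw)$, $\vert w\vert<r_0/r_i$. They are {\em adapted} to the base points $x_i$ if
\begin{equation}\label{adapted}
\liminf_i\,r_i^{-d}\vol\big(B(y_i,r_i)\cap f_i(B(x_i,1))\big)>0.
\end{equation}
We call $z\in\BR^d$ a {\em blow-up point} of measures $\nu_i$ on $M$ if $\nu_i(\chi_i(B(z,\rho)))\to\infty$ for every $\rho>0$.

\begin{kor}\label{onepoint}
Let $(M_i,f_i)$ be a sequence over $M$, and let $\nu_i(M)=O(\vol M_i)$. For generic base points, along any subsequence and in any adapted charts, the measures $\nu_i$ have at most one blow-up point.
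\end{kor}
\begin{proof}
Let $G_{i,m}(p)$ be the supremum of those $s$ for which $p$ lies in the set of Lemma \ref{bs} with $\delta=1/m$. These functions are tight. If there were two blow-up points, then for some fixed $L$ and $m$ the balls $B(y_i,Lr_i)$ would show that $G_{i,m}(x_i)\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{excess}}\label{sec:excess}
Fix $K\ge1$. For a quasi-conformal homeomorphism $f:N\to M$ set
$$e_f=(K_f-K)_+^{\frac1{d-1}}+\Vert df\Vert.$$
We identify $\BR^d\cup\{\infty\}$ with $\BS^d\subset\BR^{d+1}$ by stereographic projection, so that $\infty$ is the north pole $\mathbf n$. The first step is a substitute for the compactness of families of quasi-conformal maps.

\begin{prop}\label{compact}
Suppose that $(N_i,x_i)\to(X,x)$ without collapse, and that $f_i:N_i\to M$ are quasi-conformal homeomorphisms with $e_{f_i}\to0$ in $L^1_{\rm loc}(X)$. Along a subsequence there are adapted charts $\chi_i$ such that $\chi_i^{-1}\circ f_i$ converges locally in measure to a $K$-quasi-conformal embedding $F:X\to\BS^d$.
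\end{prop}
\begin{proof}
Fix a coordinate ball $B_0\subset B(x,\frac12)$. Let $\bar B(y_i,r_i)$ have least radius among the closed balls whose preimage under $f_i$ contains at least half of the volume of $B_0$. By the Poincar\'e inequality, the mean oscillation of $f_i$ on any bounded smooth domain tends to $0$. Hence $r_i\to0$, and $d(f_i,y_i)\to0$ locally in measure.

Let $\eta_i$ be cut-off functions with uniformly bounded gradient, supported in $B(y_i,r_0)$ and equal to $1$ on $B(y_i,r_0/2)$. The maps
$$\sigma_i=\mathbf n+\eta_i\cdot(\chi_i^{-1}-\mathbf n):M\to\BR^{d+1}$$
satisfy $\int_M\Vert d\sigma_i\Vert^d\le C$, because this integral is scale invariant. Set $u_i=\sigma_i\circ f_i$. Then
$$\Vert du_i\Vert\le\big(K^{1/d}+(K_{f_i}-K)_+^{1/d}\big)\cdot(\Vert d\sigma_i\Vert\circ f_i)\,J_{f_i}^{1/d}.$$
The second factor is bounded in $L^d$, and $(K_{f_i}-K)_+^{1/d}\to0$ in $L^{d/(d-1)}_{\rm loc}$. By H\"older's inequality, $\Vert du_i\Vert\le a_i+b_i$ with $a_i$ bounded in $L^d_{\rm loc}$ and $b_i\to0$ in $L^1_{\rm loc}$. In particular a subsequence of $(u_i)$ converges in $L^1_{\rm loc}$ to a map $F:X\to\BS^d$. It sends at least half of $B_0$ to the closed unit ball of $\BR^d$. It is not constant on $B_0$, since otherwise $r_i$ would not be minimal.

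Let $B\Subset X$ be any coordinate ball.
\medskip

\noindent{\bf Claim.} {\em Along a subsequence there are $v_i\in W^{1,d}(B,\BR^{d+1})$, equal to $u_i$ outside of sets of volume tending to $0$, with $\Vert dv_i\Vert^d$ equi-integrable.}
\medskip

Choose $\Lambda_i\to\infty$ with $\Lambda_i^{d-1}\int_Bb_i\to0$. By the maximal inequalities, the set where $\CM(1_B\Vert du_i\Vert)>\Lambda_i$ has volume at most
$$C\Lambda_i^{-d}\int_Ba_i^d+C\Lambda_i^{-1}\int_Bb_i\le C\Lambda_i^{-d}.$$
Outside of it, $u_i$ agrees almost everywhere with a $C\Lambda_i$-Lipschitz map; this is the Lipschitz truncation of \cite{AF}. The truncations are bounded in $W^{1,d}$, because $\min\{a_i+b_i,\Lambda_i\}^d\le C(a_i^d+\Lambda_i^{d-1}b_i)$. The decomposition lemma \cite[Lemma 1.2]{FMP} states that a bounded sequence in $W^{1,d}$ has a subsequence which can be changed on sets of volume tending to $0$ so that the $d$-th powers of the gradients become equi-integrable. The claim follows.
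\medskip

There are sets $G_i\subset B$ with $\vol(B\setminus G_i)\to0$ on which $v_i=u_i=\chi_i^{-1}\circ f_i$ and on which this map has distortion at most $K+o(1)$. We may assume that its Jacobian determinant is positive there. Indeed, a lift of $f_i\vert_B$ to the orientation cover of $M$ has Jacobian of constant sign, and by the Poincar\'e inequality it concentrates in measure near a single preimage of $y_i$. It remains to shrink $G_i$, pass to a subsequence and orient $B$.

Now $v_i\to F$ weakly in $W^{1,d}(B)$. The $d\times d$ minors of $dv_i$ converge to those of $dF$ as distributions and, being equi-integrable, weakly in $L^1$. Since also $v_i\to F$ in measure, we have $v_i^*\alpha\to F^*\alpha$ weakly in $L^1$ for every smooth compactly supported $d$-form $\alpha$ on $\BR^{d+1}$. Consequently
\begin{equation}\label{jacobian}
\int_{A\cap G_i}\zeta(u_i)\det du_i\longrightarrow\int_A\zeta(F)\det dF
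\end{equation}
for all measurable $A\subset B$ and $\zeta\in C^\infty(\BS^d)$. Lower semicontinuity and equi-integrability give
$$\int_A\Vert dF\Vert^d\le\liminf_i\int_{A\cap G_i}\Vert du_i\Vert^d\le K\int_A\det dF.$$
Thus $F$ is $K$-quasi-regular on every suitably oriented coordinate ball. As it is not constant, Reshetnyak's theorem \cite{Rickman} shows that it is continuous and open.

Let $B,B'$ be disjoint coordinate balls. Since $\chi_i^{-1}\circ f_i$ is injective, \eqref{jacobian} and the area formula yield
$$\int_{F(B)}\zeta+\int_{F(B')}\zeta\le\int_{\BS^d}\zeta\qquad\hbox{for all }\zeta\ge0.$$
The open sets $F(B)$ and $F(B')$ are therefore disjoint, and $F$ is an embedding. Finally, $F(B_0)$ meets the open unit ball. Applying \eqref{jacobian} on $B_0$ with $\zeta$ supported in this ball gives \eqref{adapted}.
\end{proof}

Next we exclude collapse, arguing as in \cite[Section 4]{NPS}. We use the Gromov-Zorich theorem \cite{Zorich}: for $d\ge3$, every quasi-conformal local homeomorphism $\BR^d\to\BS^d$ is injective.

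\begin{lem}\label{nocollapse1}
There is $\delta=\delta(M,K)>0$ with the following property. If $\vert\kappa_N\vert\le1$, if $f:N\to M$ is quasi-conformal and if $\fint_{B(p,2)}e_f\le\delta$, then $\vol B(p,2)\ge\delta$.
\end{lem}
\begin{proof}
Otherwise there are counterexamples $(N_i,f_i,p_i)$ for numbers $\delta_i\to0$. By the weak type maximal inequality there are $q_i\in B(p_i,1)$ with
$$\sup_{s\le1}\fint_{B(q_i,s)}e_{f_i}\to0.$$
As $\vol B(q_i,1)\to0$, there are $s_i\to0$ such that $B(q_i,s_i)$ has exactly half of the volume of a euclidean ball of the same radius. A subsequence of $(\frac1{s_i}N_i,q_i)$ converges without collapse to a complete flat manifold $Y\ne\BR^d$. The rescaling leaves $K_{f_i}$ unchanged and decreases $\Vert df_i\Vert$. So Proposition \ref{compact} gives a quasi-conformal embedding $Y\to\BS^d$. Its composition with the covering $\BR^d\to Y$ contradicts the Gromov-Zorich theorem.
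\end{proof}

\begin{proof}[Proof of Theorem \ref{excess}]
By H\"older's inequality,
$$\fint_{M_i}\Vert df_i\Vert\le\Big(\fint_{M_i}K_{f_i}^{\frac1{d-1}}\Big)^{\frac{d-1}d}\Big(\frac{\vol M}{\vol M_i}\Big)^{\frac1d}\to0.$$
It thus suffices to consider limits $(X,x)$ of $(M_i,x_i)$ such that $\fint_{B(x_i,R)}e_{f_i}\to0$ for every $R$, and such that Corollary \ref{onepoint} holds for $\nu_i=(f_i)_*\vol_{M_i}$.

For fixed $R$ and large $i$, volume comparison shows that Lemma \ref{nocollapse1} applies at every point of $B(x_i,R)$. The convergence is therefore without collapse. Moreover, there is $\rho>0$ such that every point of $X$ is the center of a $3$-bilipschitz chart defined on the euclidean ball of radius $\rho$. Let $\chi_i$ and $F:X\to\BS^d$ be given by Proposition \ref{compact}.

We claim that every $z\in\BR^d\cap\D F(X)$ is a blow-up point. Choose $p_n\in X$ leaving every compact set, with $F(p_n)\to z$ and with pairwise disjoint charts. In these charts, $F$ gives a sequence of uniformly quasi-conformal embeddings of a fixed ball with pairwise disjoint images. This is a normal family, all of whose limits are constant \cite[Sections 19--21]{Vaisala}. The embeddings hence converge locally uniformly to $z$, and $F^{-1}(V)$ has infinite volume for each neighborhood $V$ of $z$. The claim follows because $\chi_i^{-1}\circ f_i\to F$ locally in measure.

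By Corollary \ref{onepoint}, the boundary of $F(X)$ in $\BS^d$ has at most two points, and then so has its complement. The complement is not empty, because $X$ is not compact. Composing $F$ with a M\"obius transformation finishes the proof.
\end{proof}

\section{Spheres of small energy and the proof of Theorem \ref{moment}}\label{sec:moment}
In the next two lemmas, $\vert\kappa_N\vert\le1$, the map $f:N\to M$ is a quasi-conformal homeomorphism with inverse $h$, and $\nu=\Vert dh\Vert^d\vol_M$. Comparing singular values shows that
\begin{equation}\label{inner}
\nu(f(A))\le\int_AK_f^{d-1}\qquad\hbox{for measurable }A\subset N.
\end{equation}
The first lemma combines the classical oscillation estimate on spheres with a lifting argument in the spirit of Zorich's theorem.

\begin{lem}\label{spheres}
Let $0<a<b\le r_0$ and $y\in M$. Let $Y\subset N$ be connected, with open $1$-neighborhood $Y^+$, and suppose that $f(Y)$ meets both $\bar B(y,a)$ and $M\setminus B(y,b)$. Then
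$$\min\big\{1,\ \diam h(\bar B(y,a)),\ \diam h(M\setminus B(y,b))\big\}^d\le C(d)\,\frac{\nu(f(Y^+)\cap B(y,b))}{\log(b/a)}.$$
\end{lem}
\begin{proof}
Denote the fraction on the right by $\epsilon^d$. We may assume that $\epsilon$ is small. There is $t\in(a,b)$ such that $h$ belongs to $W^{1,d}$ on the sphere $S=\D B(y,t)$, with tangential derivative given by $dh$, and
$$t\int_{S\cap f(Y^+)}\Vert dh\Vert^d\le\epsilon^d.$$
Choose $q\in S\cap f(Y)$. The exponential map at $h(q)$ is a locally $2$-bilipschitz local diffeomorphism from the open unit ball $U\subset T_{h(q)}N$ into $Y^+$. We claim that $h\vert_S$ lifts to a map into $\bar B(0,C\epsilon)\subset U$.

Divide $S$ into two closed hemispheres whose common boundary contains $q$. After scaling by $1/t$, each of them is uniformly bilipschitz to a closed ball $P\subset\BR^{d-1}$, with $q$ corresponding to $0\in\D P$. Consider the set of $\tau\in[0,1]$ for which $h\vert_{\tau P}$ has a continuous lift $\tilde h$ to $U$ with $\tilde h(0)=0$. This set contains $0$ and is open. Every such lift satisfies $\int_{\tau P}\Vert d\tilde h\Vert^d\le C\epsilon^d$, and so by Morrey's inequality
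$$\vert\tilde h(w)-\tilde h(w')\vert\le C\epsilon\vert w-w'\vert^{1/d},$$
with $C$ independent of $\tau$. As $\epsilon$ is small, the set is also closed. Thus $h$ lifts on both hemispheres. The lifts agree at $q$ and hence on the equator, which is connected because $d\ge3$. This proves the claim.

It follows that $h(S)$ bounds a chain in $\bar B(h(q),C\epsilon)$. Since $H_d(N;\BZ/2)=\BZ/2$, this chain covers one of the two components of $N\setminus h(S)$. That component has diameter at most $2C\epsilon$.
\end{proof}

\begin{lem}\label{nocollapse2}
If $\diam N\ge2$, then $\nu(f(B(p,2)))\ge c(M)$ for all $p\in N$.
\end{lem}
\begin{proof}
Let $Y$ be a minimizing geodesic of length $1$ starting at $p$, and mark $n+1$ equally spaced points on it. Among their images under $f$, let $y,y'$ be a closest pair, at distance $a$. The images are $a$-separated, so $a\le Cn^{-1/d}$ and at most $C$ of them lie in $B(y,2a)$. Fix $n=n(M)$ so large that $2a\le r_0$ and two of the images lie outside of $B(y,2a)$. Apply Lemma \ref{spheres} with $b=2a$. Both diameters are at least $1/n$.
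\end{proof}

For $K$-quasi-conformal $f$ we obtain $\vol B(p,2)\ge cK^{1-d}$, a quantitative version of the non-collapsing in \cite[Theorem 1.3]{NPS}.

\begin{proof}[Proof of Theorem \ref{moment}]
Let $h_i=f_i^{-1}$ and $\nu_i=\Vert dh_i\Vert^d\vol_M$. By \eqref{inner} we have $\nu_i(M)=O(\vol M_i)$, and the mean of $J_{f_i}$ tends to $0$. So it suffices to consider limits $(X,x)$ of $(M_i,x_i)$ such that Corollary \ref{onepoint} holds for $\nu_i$ and such that for every $R$
$$\nu_i(f_i(B(x_i,R)))\le C_R\vol B(x_i,R)\quad\hbox{and}\quad\vol f_i(B(x_i,R))\to0.$$
By the first condition and Lemma \ref{nocollapse2}, the convergence is without collapse. The second condition implies the following for large $i$:
\begin{itemize}
\item[(*)] If $b\le r_0$ and $h_i(M\setminus B(y,b))$ meets $B(x_i,R)$, then its diameter is at least $1$.
\end{itemize}
Otherwise $f_i(B(x_i,R+1))$ would have at least half of the volume of $M$.

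Set $y_i=f_i(x_i)$ and let $r_i$ be maximal with $B(y_i,r_i)\subset f_i(B(x_i,1))$. Then $r_i\to0$ and the associated charts $\chi_i$ are adapted. We apply Lemma \ref{spheres} and (*) twice, with $Y=B(x_i,R)$ and $R\ge2$. First take $y=y_i$ and $a=r_i$. Since $\diam h_i(\bar B(y_i,r_i))\ge1$, we find $L_R$ such that for large $i$
\begin{equation}\label{bounded}
f_i(B(x_i,R))\subset B(y_i,L_Rr_i).
\end{equation}
Next take any $y\in f_i(Y)$ and $b=r_i/2$, noting that $f_i(Y)\not\subset B(y,b)$. For small $\eta$ and large $i$ we get
\begin{equation}\label{equi}
\diam h_i(B(y,\eta r_i))\le C_R(\log1/\eta)^{-1/d}.
\end{equation}

Regard $g_i=h_i\circ\chi_i$ as a map to the one-point compactification $X\cup\{\infty\}$, by sending to $\infty$ the part of $M_i$ not identified with a part of $X$. By \eqref{equi} and the Arzel\`a-Ascoli argument, a subsequence converges locally uniformly to a continuous map $g:\BR^d\to X\cup\{\infty\}$. The set $\Omega=g^{-1}(X)$ is open and contains $0$.
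\medskip

\noindent{\bf Claim.} {\em Every $z\in\D\Omega$ is a blow-up point.}
\medskip

If not, $\nu_i(B(\chi_i(z),\rho r_i))$ is bounded along a subsequence for some $\rho\le\frac12$. The complement of this ball meets $f_i(B(x_i,1))$. So Lemma \ref{spheres} with $Y=M_i$, together with (*), gives a fixed neighborhood $V$ of $z$ with $\diam h_i(\chi_i(V))<1$ for all large $i$ in the subsequence. As $V$ meets $\Omega$, it is contained in $\Omega$. This contradiction proves the claim.
\medskip

By Corollary \ref{onepoint}, $\Omega$ is $\BR^d$ or the complement of a point. Let $A\subset X$ be compact. By \eqref{bounded}, $g^{-1}(A)$ is compact, $A$ lies in the image of $g_i$ for large $i$, and the sets $g_i^{-1}(A)$ are uniformly bounded. They can accumulate only on $g^{-1}(A)$. Choose a closed round ball or shell $P\subset\Omega$ with $g^{-1}(A)$ in its interior. For large $i$, the map $g_i$ embeds a neighborhood of $P$ in $X$, and $A\subset g_i(P)$.

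Every compact subset of $X$ thus lies in a ball or in a copy of $\BS^{d-1}\times[0,1]$, with bicollared boundary. Hence $X$ is $(d-2)$-connected and has at most two ends. By van Kampen's theorem, the components of $X\setminus g_i(P)$ are simply connected, so $X$ is simply connected at infinity. The recognition theorem applies.
\end{proof}

\section{Fillings and the proof of Theorem \ref{thick}}\label{sec:thick}
In this section $N$ satisfies $\vert\kappa_N\vert\le1$ and $\inj(N)\ge\iota$, where $\iota\le1$. Constants depend only on $M$ and $\iota$. We fix a triangulation of $N$ which is uniformly bilipschitz to a complex of regular unit simplices \cite{BDG,Bowditch}. It has bounded valence and at most $C\vol N$ simplices. We write $N^{(j)}$ for its $j$-skeleton and $\vol_j$ for $j$-dimensional Hausdorff measure.

Let $f:N\to M$ be a quasi-conformal homeomorphism with inverse $h$, and set
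$$u=\Vert\Lambda^2dh\Vert^{1/2},\qquad E=\int_Mu^d.$$
We have $\Vert\Lambda^jdf\Vert=J_f\cdot\Vert\Lambda^{d-j}dh\Vert\circ f$. Therefore, for $2\le k\le d$, $j\le d-2$ and Borel sets $B\subset M$,
\begin{equation}\label{minors}
\Vert\Lambda^kdh\Vert\le u^k\quad\hbox{and}\quad\int_{f^{-1}(B)}\Vert\Lambda^jdf\Vert\le\int_Bu^{d-j}.
\end{equation}
The same identity gives
\begin{equation}\label{energy}
\vol N\le E=\int_N\Vert\Lambda^{d-2}df\Vert^{d/2}J_f^{1-d/2}\le\int_NK_f^{\frac d2-1}.
\end{equation}

\subsection{Random deformations}
We need two standard ways of putting maps in general position. The second is the Federer-Fleming deformation \cite{FF} with random centers.

\begin{lem}\label{theta}
There is a random $C$-Lipschitz diffeomorphism $\theta$ of $N$, moving points by less than $\iota/10$, such that each $\theta(p)$ has density at most $C$, and such that $\theta(p)$ and $\theta(p')$ are independent if $d(p,p')>1$. In particular, for all Borel functions $g\ge0$,
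\begin{equation}\label{average}
\BE\int_{N^{(j)}}g\circ\theta\ d\vol_j\le C\int_Ng.
\end{equation}
\end{lem}
\begin{proof}
Take a maximal $\rho$-net with $\rho=\iota/100$. In normal coordinates at each net point consider the map $w\mapsto w+\beta(w)\xi$. Here $\beta$ is a fixed cut-off function equal to $1$ on $B(0,2\rho)$ and supported in $B(0,3\rho)$, and the vectors $\xi$ are independent and uniform in a small ball of fixed radius. Let $\theta$ be the composition of these maps in some order. If the radius is small enough, every point is moved by boundedly many of them, and by less than $\rho$ in total. Given $p$, the map associated to a nearest net point acts on the current position of $p$ as a uniform translation. The maps acting later are boundedly many and uniformly bilipschitz. All assertions follow.
\end{proof}

Say that a set {\em hits} a simplex $\Delta$ if it meets its interior, and let $\st\Delta$ be the union of the simplices containing $\Delta$.

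\begin{lem}\label{ff}
Let $\phi:Z\to T$ be a Lipschitz map between finite complexes of regular unit simplices, with $\dim Z=k$. There is a random continuous map $\psi:Z\to T^{(k)}$ with $\psi(Z^{(k-1)})\subset T^{(k-1)}$, such that $\psi(p)$ lies in the smallest simplex containing $\phi(p)$, and such that for all $k$-simplices $\sigma\subset Z$ and $\Delta\subset T$
$$\BP\big(\psi(\sigma)\hbox{ hits }\Delta\big)\le C(\dim T)\,\vol_k(\phi(\sigma)\cap\st\Delta).$$
\end{lem}
\begin{proof}
Go through the simplices of dimension $m>k$ by decreasing $m$. In each one, project the image radially to the boundary from a center $o$ chosen uniformly in the concentric simplex of half the size. Almost surely $o$ is not in the image. At a point $w$ the projection multiplies $k$-volume by at most $C\vert w-o\vert^{-k}$, and this has bounded expectation because $k<m$. We obtain a Lipschitz map $\phi':Z\to T^{(k)}$ with $\BE\vol_k(\phi'(\sigma)\cap\Delta)\le C\vol_k(\phi(\sigma)\cap\st\Delta)$.

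Now choose a uniform point $o$ in each $k$-simplex $\Delta$. Almost surely, a small ball around $o$ misses $\phi'(Z^{(k-1)})$ and all those $\phi'(\sigma)$ which do not contain $o$. Compose with a self-map of $\Delta$ which fixes $\D\Delta$ and sends the complement of this ball to $\D\Delta$.
\end{proof}

\subsection{Filling cycles}
Fix $j$ with $1\le j\le d-2$ and set $k=j+1$. For $j\ge2$, a {\em cycle} is an integral simplicial $j$-cycle, and {\em trivial} means null-homologous. For $j=1$, a {\em cycle} is an edge loop, and {\em trivial} means null-homotopic. Attaching cells of dimension at most $j$ is injective on $H_j$ and, if $j=1$, on $\pi_1$. In other words:
\medskip

\noindent{\bf Fact.} {\em If a cycle in a subcomplex $A$ of a complex $T$ is trivial in $A\cup T^{(j)}$, then it is trivial in $A$.}
\medskip

The next proposition is the heart of the proof.

\begin{prop}\label{filling}
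There are a set of $j$-simplices of $N$, called {\em lost}, and a relation between the $j$-simplices and the $k$-simplices of $N$, with the following properties.
\begin{enumerate}
\item At most $CE^{1-1/d}$ simplices are lost.
\item If $\deg\sigma$ is the number of simplices related to $\sigma$, then $\sum_\sigma(\deg\sigma)^{1/4}\le CE$. The sum is over the simplices of both dimensions.
\item Every cycle $z$ without lost simplices is trivial in $U(z)\cup S(z)$. Here $U(z)$ is the union of the simplices within distance $C$ of $z$, and $S(z)$ is the union of the $k$-simplices related to a simplex of $z$.
\end{enumerate}
\end{prop}
\begin{proof}
{\em Step 1: The upper half-space.} Endow $\BR^D\times(0,\infty)$ with the hyperbolic metric, and with a triangulation $T$ lifted from a closed hyperbolic manifold. Let $\pi$ be the nearest point projection from a thin tubular neighborhood of $M\subset\BR^D$ to $M$. Fix a small $t_1=t_1(M)$, and let $t_0<t_1$. Let $W$ be the $k$-skeleton of the union of the simplices of $T$ which meet $M\times[t_0,t_1]$. We call the $k$-simplices of $W$ {\em low}.

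For each low $\Delta$ choose $(y_\Delta,t_\Delta)\in\st\Delta\cap(M\times[t_0,t_1])$. In $\st\Delta$ all heights are comparable to $t_\Delta$, and euclidean distances are at most $Ct_\Delta$. As $t_1$ is small, $\st\Delta$ lies below height $1$, and for a suitable constant $C_1$
$$\pi(y+t\xi)\in B_\Delta:=\bar B(y_\Delta,C_1t_\Delta)\subset M\qquad\hbox{for }(y,t)\in\st\Delta,\ \vert\xi\vert\le1.$$
We choose $t_0$ so small that $h$ maps sets of diameter $C_2t_0$ to sets of diameter less than $\iota/10$, where $C_2$ is a large constant. No estimate below depends on $t_0$.

Now approximate $f$ and $h$, uniformly and in $W^{1,d}$, by smooth maps $\tilde f$ and $\tilde h$. We require $d(f,\tilde f)<t_0$ and $d(h,\tilde h)<\iota/10$. By \eqref{minors} we can also require
\begin{equation}\label{smooth}
\int_B\Vert\Lambda^kd\tilde h\Vert\le2\int_Bu^k\quad\hbox{and}\quad\int_{\tilde f^{-1}(B)}\Vert\Lambda^jd\tilde f\Vert\le2\int_Bu^{d-j}
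\end{equation}
for $B=M$ and for the finitely many closed balls $B=B_\Delta$.
\medskip

{\em Step 2: A counting estimate.} For low $\Delta$ set
$$\ell_\Delta=t_\Delta\Big(\fint_{B_\Delta}u^{d-1}\Big)^{\frac1{d-1}}.$$
By H\"older's inequality,
\begin{equation}\label{holder}
t_\Delta^{m-d}\int_{B_\Delta}u^m\le C\ell_\Delta^m\qquad\hbox{for }1\le m\le d-1.
\end{equation}
The function $\omega=\CM(u^{d-1})^{1/(d-1)}$ satisfies $\int_M\omega^d\le CE$ by the maximal theorem, and $\ell_\Delta\le t_\Delta\omega(y)$ for all $y\in B_\Delta$. For given $y$ and $t$, only boundedly many low simplices have $y\in B_\Delta$ and $t_\Delta\in[t,2t]$. Summing a geometric series, we obtain for all $s>0$
$$\vert\{\Delta\,\vert\,\ell_\Delta>s\}\vert\le C\int_M\ \sum_{\substack{\Delta:\ y\in B_\Delta\\ t_\Delta>s/\omega(y)}}t_\Delta^{-d}\ dy\le C\int_M\frac{\omega^d}{s^d}\le\frac{CE}{s^d}.$$
Weak type estimates of this kind appear in the work of Rochberg and Semmes \cite{RS}. Summing over dyadic ranges of $\ell_\Delta$ gives
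\begin{equation}\label{sums}
\sum_{\ell_\Delta>s}\ell_\Delta^{d-1}\le\frac{CE}s\quad\hbox{and}\quad\sum_{\ell_\Delta\le s}\ell_\Delta^{d+1}\le CEs.
\end{equation}

{\em Step 3: From $N$ to $T$.} Define $\gamma:M\times[t_0,2]\to T$ by $\gamma(y,t)=(y,t)$ for $t\le1$ and $\gamma(y,t)=((2-t)y,t)$ for $t\ge1$. Let $Z$ be the cone over $N^{(j)}$, with base at $t=t_0$ and tip at $t=2$, and denote by $\hat\sigma$ the cone over a $j$-simplex $\sigma$. With $\theta$ as in Lemma \ref{theta}, apply Lemma \ref{ff} to
$$\phi:Z\to T,\qquad\phi(p,t)=\gamma(\tilde f(\theta(p)),t),$$
and call the resulting map $F$. Let $b(\Delta)$ be the number of $\sigma$ such that $F(\hat\sigma)$ hits $\Delta$.

Suppose that $\Delta$ is low. Then $\phi(p,t)\in\st\Delta$ only if $\tilde f(\theta(p))\in B_\Delta$ and $t$ is comparable to $t_\Delta$. There, hyperbolic $k$-volume is comparable to $t_\Delta^{-k}$ times euclidean $k$-volume. From \eqref{average}, \eqref{smooth} and \eqref{holder} we get
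\begin{equation}\label{b}
\BE\,b(\Delta)\le Ct_\Delta^{-j}\int_{\tilde f^{-1}(B_\Delta)}\Vert\Lambda^jd\tilde f\Vert\le C\ell_\Delta^{d-j}.
\end{equation}

Declare $\sigma$ lost if $F(\hat\sigma)$ hits a $k$-simplex which is not low. The star of such a simplex meets the image of $\gamma$ only in the fixed compact set $\gamma(M\times[t_1,2])$. Hence the expected number of lost simplices is at most
\begin{equation}\label{lost}
C\int_N\Vert\Lambda^jd\tilde f\Vert\le C\int_Mu^{d-j}\le CE^{1-j/d}\le CE^{1-1/d}.
\end{equation}

{\em Step 4: From $T$ to $N$.} All random choices in this step are independent of those in Step 3. Choose $\xi$ uniformly in the unit ball of $\BR^D$ and set
$$\Pi:W\to M,\qquad\Pi(y,t)=\pi(y+t\xi).$$
Apply Lemma \ref{ff} to $\tilde h\circ\Pi$ to obtain $H:W\to N$. Let $a(\Delta)$ be the number of $k$-simplices hit by $H(\Delta)$. The euclidean derivative of $\Pi$ is bounded, and $\Delta$ has euclidean $k$-volume at most $Ct_\Delta^k$. Moreover, the image under $\Pi$ of any given point of $\Delta$ lies in $B_\Delta$ and has density at most $Ct_\Delta^{-d}$. Therefore
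\begin{equation}\label{a}
\BE\,a(\Delta)\le Ct_\Delta^{k-d}\int_{B_\Delta}\Vert\Lambda^kd\tilde h\Vert\le C\ell_\Delta^{j+1}.
\end{equation}

{\em Step 5: The relation.} Declare a $j$-simplex $\sigma$ related to a $k$-simplex $\tau$ if there is a low $\Delta$ such that $F(\hat\sigma)$ hits $\Delta$ and $H(\Delta)$ hits $\tau$. Let $s\ge1$. Treat separately the simplices of $N$ which are related to something through a $\Delta$ with $\ell_\Delta>s$. We see that the number of simplices of degree greater than $s^2$ is at most
$$\sum_{\ell_\Delta>s}\big(a(\Delta)+b(\Delta)\big)+\frac2{s^2}\sum_{\ell_\Delta\le s}a(\Delta)b(\Delta).$$
The exponents in \eqref{b} and \eqref{a} are at most $d-1$ and add up to $d+1$. By independence and \eqref{sums}, the expectation of this quantity is at most $CE/s$. Summing over $s=2^m$ gives $\BE\sum(\deg\sigma)^{1/4}\le CE$. In view of \eqref{lost} and Markov's inequality, some outcome satisfies both (1) and (2).

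It remains to check (3). Regard $z$ as a cycle in the base of $Z$. Then $F(z)$ lies in $W^{(j)}$. The cone over $z$ shows that $F(z)$ is trivial in the union of $T^{(j)}$ and the $k$-simplices hit by the sets $F(\hat\sigma)$ with $\sigma$ in $z$. These $k$-simplices are low, and by the Fact we may replace $T^{(j)}$ by $W^{(j)}$. Applying $H$, we find that $HF(z)$ is trivial in $N^{(j)}\cup S(z)$.

For $p$ in the base of $Z$, the point $\Pi F(p)$ is within $Ct_0$ of $f(\theta(p))$. By the choice of $t_0$, the point $\tilde h\Pi F(p)$ is within $\iota/2$ of $p$, and it lies in a common simplex with $HF(p)$. So $z$ is homotopic to $HF(z)$ within $U(z)$. Hence $z$ is trivial in $N^{(j)}\cup U(z)\cup S(z)$, and a second use of the Fact gives (3).
\end{proof}

\subsection{Counting ends}
To bound the number of ends we cut $M$ along random spheres, in the manner of geometric separator theorems \cite{MTTV}.

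\begin{lem}\label{cut}
For every $A\ge1$ one can delete at most $CEA^{-1/d}$ edges from $N^{(1)}$ so that each remaining component has at most $A^2$ vertices.
\end{lem}
\begin{proof}
Let $\nu=u^d\vol_M$. We construct a random partition of $M$, independent of $\theta$, starting with $V_1=M$. If $\nu(V_m)\le A$, set $P_m=V_m$ and stop. Otherwise let $\bar B(y_m,r_m)$ have least radius subject to $\nu(V_m\cap\bar B(y_m,r_m))\ge A$. Choose $\rho_m$ uniformly in $[r_m,2r_m]$ and set
$$P_m=V_m\cap\bar B(y_m,\rho_m),\qquad V_{m+1}=V_m\setminus P_m.$$
There are at most $E/A$ steps of the latter kind. The set $Q_m=V_m\cap\bar B(y_m,2r_m)$ is covered by boundedly many balls of radius $r_m/2$, so $\nu(Q_m)\le CA$. In particular all pieces satisfy $\vol h(P_m)\le\nu(P_m)\le CA$.

For an edge $e$ consider the path $\gamma_e=f(\theta(e))$. By \eqref{average} and Fuglede's theorem \cite[Section 28]{Vaisala}, $f$ is almost surely absolutely continuous on $\theta(e)$, with derivative bounded by $\Vert df\Vert$. So \eqref{minors} gives $\BE\sum_e\vol_1(\gamma_e\cap B)\le C\int_Bu^{d-1}$ for every Borel set $B$.

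Suppose that $\gamma_e$ meets two pieces, and let $P_m$ be the first piece it meets. Then $\gamma_e\subset V_m$, and $\gamma_e$ meets the sphere of radius $\rho_m$ around $y_m$. Given $\theta$ and the earlier steps, this has probability at most $\vol_1(\gamma_e\cap Q_m)/r_m$. The expected number of edges cut at step $m$ is thus at most
$$\frac C{r_m}\int_{Q_m}u^{d-1}\le C\nu(Q_m)^{\frac{d-1}d}\le CA^{\frac{d-1}d}.$$
The expected total is at most $CEA^{-1/d}$.

Assign each vertex $v$ to the piece containing $f(\theta(v))$. By Lemma \ref{theta} and the bound on $\vol h(P_m)$, the expected number of vertices assigned to the same piece as $v$ is at most $CA$. It exceeds $A^2$ with probability at most $C/A$. Delete the edges at all vertices where this happens, together with the cut edges. The expected number of deleted edges is at most $CEA^{-1/d}$.
\end{proof}

The next argument is that of Burton and Keane \cite{BK}. Let $\Gamma(v,R)$ be the ball in the graph $N^{(1)}$. For integers $R<R'$, call $v$ an {\em $(R,R')$-trifurcation} if at least three components of $\Gamma(v,R')\setminus\Gamma(v,R)$ contain vertices at distance $R'$ from $v$. This property is preserved when $R'$ is decreased.

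\begin{kor}\label{trifurcation}
If $R'>A^2+R+1$, there are at most $C(R)EA^{-1/d}$ vertices which are $(R,R')$-trifurcations.
\end{kor}
\begin{proof}
Delete edges as in Lemma \ref{cut}, and discard the trifurcations whose $(R+1)$-ball contains a deleted edge. Among the others, select a proportion at least $1/C(R)$ with disjoint $R$-balls. In each remaining component $Y$, attach a leaf for every endpoint of a deleted edge, and contract each selected $R$-ball to a vertex.

If $v\in Y$ is selected, then $Y\subset\Gamma(v,R'-1)$. So in each of the three components at $v$, a geodesic running out to distance $R'$ meets a first deleted edge. The contracted ball separates the three corresponding leaves from each other. It therefore has valence at least $3$ in a minimal tree containing all attached leaves. Such a tree has fewer branch vertices than leaves. Hence the number of selected vertices is at most twice the number of deleted edges.
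\end{proof}

\subsection{Passing to the limit}
\begin{proof}[Proof of Theorem \ref{thick}]
Apply the above to $N=M_i$, for all $j=1,\dots,d-2$. By \eqref{energy} we have $E=O(\vol M_i)$. By Lemma \ref{generic}, Proposition \ref{filling} and Corollary \ref{trifurcation}, it suffices to consider limits $(X,x)$ of $(M_i,x_i)$ such that for every $R$ and all large $i$:
\begin{itemize}
\item[(a)] No lost simplex meets $B(x_i,R)$.
\item[(b)] The degrees of the simplices meeting $B(x_i,R)$ are bounded independently of $i$.
\item[(c)] A vertex nearest to $x_i$ is not an $(R,R')$-trifurcation, for some $R'$ independent of $i$.
\end{itemize}
The graphs $M_i^{(1)}$ are uniformly quasi-isometric to $M_i$. A compact subset of $X$ with three unbounded complementary components would thus contradict (c). So $X$ has one or two ends.

Consider a loop in $X$, or a singular $j$-cycle with $2\le j\le d-2$. For large $i$ we can view it in $M_i$ and move it a bounded distance to a cycle $z_i$. By (a), $z_i$ is trivial in $U(z_i)\cup S(z_i)$, and hence in the union of those components of this set which meet $z_i$. By (b), the set $S(z_i)$ has boundedly many simplices, so these components lie within bounded distance of $x_i$. For large $i$ they lie in the part of $M_i$ identified with a part of $X$. The original loop or cycle is therefore trivial in $X$. By the Hurewicz theorem, $X$ is $(d-2)$-connected.

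Finally, take $j=1$ and fix $R$. By (b), the number of edges related to a triangle meeting $\bar B(x_i,R+1)$ is bounded. Enumerate these edges and pass to a subsequence along which each of them either stays within a fixed distance $R_1>R$ of $x_i$, or moves off to infinity. Consider a loop in $X\setminus\bar B(x,R_1+C)$, where $C$ is a large constant, and the corresponding edge loops $z_i$. For large $i$, the loop $z_i$ contains none of the enumerated edges. Then $U(z_i)\cup S(z_i)$ misses $\bar B(x_i,R+1)$. The argument of the previous paragraph shows that the loop is null-homotopic in $X\setminus\bar B(x,R)$. Thus $X$ is simply connected at infinity, and the recognition theorem applies.
\end{proof}

\section{Examples and the proof of Theorem \ref{sharp}}\label{sec:examples}
The first three examples below prove Theorem \ref{sharp}. The curvature in each construction is bounded independently of the index, so a fixed rescaling gives $\vert\kappa\vert\le1$. We pass to subsequences to obtain distributional limits. Changing the fixed metric on the target changes distortion by a bounded factor.
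\medskip

\noindent{\bf Example:} {\em Theorem \ref{thick} fails for $0<p<\frac d2-1$.} Choose $\beta\in(0,1)$ with $2p(1+\beta)<d-2$. Write
$$\BS^d=\D(D^2\times D^{d-1})=(D^2\times\BS^{d-2})\cup(\BS^1\times D^{d-1}).$$
Give both disks metrics which are products near the round boundary, with $D^2$ flat near its center. Let $N_L$ be the sphere obtained by scaling the metric of $D^2$ by $L\ge1$. These manifolds have bounded curvature, injectivity radius bounded from below, and volume comparable to $L^2$. As $L\to\infty$, their distributional limit is concentrated on $\BR^2\times\BS^{d-2}$, which is not $(d-2)$-connected.

Identify $D^{d-1}$ with a closed half-space in $\BR^{d-1}$ together with $\infty$. Its metric is bilipschitz to the spherical one. With $\epsilon=L^{-1/\beta}$, define a bilipschitz self-map of $D^{d-1}$ by
$$\psi(y)=L\,m(\vert y\vert)\,y,\qquad m(r)=\begin{cases}\epsilon^{\beta-1}&r\le\epsilon,\\ r^{\beta-1}&\epsilon\le r\le1,\\ 1&r\ge1.\end{cases}$$
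All singular values of $d\psi$ are comparable to
$$\mu(y)=\frac{Lm\,(1+\vert y\vert^2)}{1+L^2m^2\vert y\vert^2}.$$
In the three ranges, $L\mu$ is comparable to $\epsilon^{-1-\beta}$, $\vert y\vert^{-1-\beta}$ and $1$ respectively. Let $f_L:N_L\to N_1$ be the restriction of $\mathrm{Id}\times\psi$. Its singular values are comparable to $\mu$, except for one or two which equal $1/L$. Hence
$$K_{f_L}\le C(L\mu)^2\le C\big(1+\vert y\vert^{-2(1+\beta)}\big).$$
The $p$-th power of the right side is integrable on $\BS^{d-2}$ and on $D^{d-1}$. So $\fint_{N_L}K_{f_L}^p$ is bounded.
\medskip

\noindent{\bf Example:} {\em Theorem \ref{moment} fails for $0<p<d-1$.} Choose $\beta>0$ with $p(1+\beta)<d-1$. Take a metric on $\BS^d$ containing a flat unit cube, and scale it by $i$. Change the metric inside each of the $i^d$ unit subcubes in one fixed way, so that each contains a flat product $\BT^{d-1}\times[-1,1]$. The identity to the original sphere has bounded distortion.

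To obtain $M_i$, replace each of these products by $\BT^{d-1}\times[-i,i]$ with the metric $a(t)^2g_{\rm flat}+dt^2$. Here $a=e^{-\varphi}$, where $\varphi\ge0$ vanishes near $\pm i$, is within $2$ of $i-\vert t\vert$, and has uniformly bounded first and second derivatives. The curvature is bounded, and $\vol M_i$ is comparable to $i^d$. Map each new piece to the old one by $(w,t)\mapsto(w,s(t))$ with $s'=c_ia^\beta$. The normalizing constants $c_i$ are comparable to $1$. The distortion is at most $Ca^{-1-\beta}$, so each piece contributes at most
$$C\int_{-i}^ia^{\,d-1-p(1+\beta)}\,dt\le C$$
to the integral of $K_{f_i}^p$. Thus $\fint_{M_i}K_{f_i}^p$ is bounded. But with probability bounded from below, a random point lies in the large cube, outside of all the tori, and at distance at least $i/4$ from the boundary of the cube. The limit seen from such points has infinitely many cusps.
\medskip

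\noindent{\bf Example:} {\em Theorem \ref{excess} fails for $0<p<\frac1{d-1}$.} Let $N$ be any Riemannian manifold diffeomorphic to $M$, and let $\epsilon>0$. Triangulate $N$ so finely that a neighborhood of each $d$-simplex $\sigma$ admits a smooth $(1+\epsilon)$-quasi-conformal embedding $\psi_\sigma$ into $M$. We can take the images to be disjoint, and we can choose the orientations of the embeddings freely. Let $c_\sigma:\sigma\to\sigma$ be the homothety of ratio $\frac12$ at the barycenter. By the disk theorem \cite[Chapter 8]{Hirsch}, there is a diffeomorphism $g:N\to M$ with $g\circ c_\sigma=\psi_\sigma$ on every $\sigma$.

Let $\varphi_\eta:N\to N$ agree with $c_\sigma$ on the concentric simplex $(1-\eta)\sigma$, fix $\D\sigma$, and be affine on the radial segments in between. The bilipschitz map $f=g\circ\varphi_\eta$ satisfies $K_f\le1+\epsilon$ outside of a set of volume $O(\eta)$. On that set, one singular value is comparable to $1/\eta$ and the others to $1$, so $K_f=O(\eta^{1-d})$. Hence
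$$\fint_N(K_f-1)^p\le\epsilon^p+O\big(\eta^{1-p(d-1)}\big),$$
where the implied constant does not depend on $\eta$. The left side can therefore be made arbitrarily small. Applying this to the spheres $N_L$ of the first example completes the proof of Theorem \ref{sharp}.\qed
\medskip

\noindent{\bf Example:} {\em Bounded moments do not give quasi-conformal equivalence.} Let $n_1,n_2,\dots$ be rapidly growing multiples of $10$, each dividing the next. Choose pairwise disjoint cosets of the lattices $n_k\BZ^d$ in $10\BZ^d$. Form $M_i$ from $\BR^d/n_i\BZ^d$ by taking, for each $k\le i$, a connected sum with $N_k$ at every point of the $k$-th coset. This can be done with uniform bounds on curvature and injectivity radius. Each connected sum changes the metric only in a unit ball, where the new volume and the distortion of the identity are bounded in terms of $k$. So if the $n_k$ grow fast enough, every moment of the distortion of the natural maps $M_i\to\BT^d$ is bounded. Moreover, for each $k$ the distance to the nearest copy of $N_k$ is tight.

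Almost every limit $X$ therefore contains isometric copies of arbitrarily large balls in $\BR^2\times\BS^{d-2}$. If $X$ embedded quasi-conformally in $\BR^d$, then by normal families \cite[Sections 19--21]{Vaisala} so would $\BR^2\times\BS^{d-2}$. This manifold is $d$-parabolic and has one end. The complement of its image in $\BS^d$ would be a connected compact set of zero $d$-capacity, that is, a point. This is impossible, since $\BR^2\times\BS^{d-2}$ is not contractible. Thus ``homeomorphic'' cannot be replaced by ``quasi-conformally equivalent'' in Theorems \ref{moment} and \ref{thick}.

\end{document}
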